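\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[left=1in,right=1in]{geometry}
\usepackage[colorlinks,citecolor=black,linkcolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{THM}{Theorem}[section]
\newtheorem{PROP}[THM]{Proposition}
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{COR}[THM]{Corollary}
\newtheorem*{CLAIM}{Claim}
\newtheorem{MAINTHM}{Theorem}
\renewcommand{\theMAINTHM}{\Alph{MAINTHM}}
\newtheorem{MAINCOR}[MAINTHM]{Corollary}
\theoremstyle{definition}
\newtheorem{DEF}[THM]{Definition}
\newtheorem{RMK}[THM]{Remark}

\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\PMap}{PMap}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Bd}{Bd}
\DeclareMathOperator{\rk}{rk}
\newcommand{\G}{\Gamma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
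\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\inv}{^{-1}}

\title{Coarse Rigidity of Pure Mapping Class Groups of Infinite Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask how much of a locally finite, infinite graph $\G$ is remembered by the coarse geometry of its pure mapping class group. We treat the groups that are locally coarsely bounded but have no coarsely bounded generating set. In positive rank, this covers all but countably many of the graphs whose groups Domat--Hoganson--Kwak showed to be locally coarsely bounded.

If $\G$ has finite rank at least three, every coarse equivalence $\PMap(\G)\to\PMap(\G')$ is at bounded distance from the isomorphism induced by a proper homotopy equivalence $\G\to\G'$. In particular, the group of coarse self-equivalences of $\PMap(\G)$ is $\Map(\G)$. If $\G$ has at least two ends accumulated by loops, the coarse geometry determines $\G$ up to its isolated rays. In both cases there are continuum many coarse types.
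\end{abstract}

\section{Introduction}

Algom-Kfir and Bestvina \cite{AB} introduced the mapping class group $\Map(\G)$ of a locally finite, connected graph $\G$ as a ``big'' version of $\Out(F_n)$. Its elements are the proper homotopy classes of proper homotopy equivalences of $\G$. The classes that fix every end form the \textbf{pure mapping class group} $\PMap(\G)$. These groups are Polish, so the theory of Rosendal \cite{Ros} equips them with a canonical coarse structure, in which coarsely bounded (CB) sets play the part of finite sets. Following the work of Mann and Rafi on surfaces \cite{MR}, Domat, Hoganson and Kwak determined when $\PMap(\G)$ is CB or locally CB \cite{DHK1}, and when it is CB-generated \cite{DHK2}.

Those results tell us which of the groups have a metric geometry. The next question, raised in \cite{DHK2}, is how much of $\G$ this geometry determines. The model answer comes from surfaces of finite type, where, outside of low complexity, every quasi-isometry of the mapping class group is close to a left translation \cite{BKMM,Ham}. For infinite graphs the evidence has pointed the other way. In infinite rank, asymptotic dimension takes only the values $0$ and $\infty$ \cite[Theorem E]{DHK1}. Domat, Hoganson and Lyman recently showed that the unbounded, locally CB groups of graphs with one end accumulated by loops are all coarsely equivalent, whatever the other ends are \cite[Corollary E]{DHL}.

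We show that rigidity is nevertheless the usual situation. Write $E(\G)$ for the space of ends and $E_\ell(\G)$ for the ends accumulated by loops. Let $D(\G)$ be the set of non-isolated points of $E(\G)\setminus E_\ell(\G)$.

\begin{DEF}
A graph $\G$ is \textbf{branched} if it has positive rank, $E_\ell(\G)$ is finite, and $D(\G)$ is compact and nonempty.
\end{DEF}

By \cite[Theorem D]{DHK1} and \cite[Theorem A]{DHK2}, $\G$ is branched exactly when $\PMap(\G)$ is locally CB but not CB-generated. Up to proper homotopy equivalence, only countably many other graphs of positive rank have a locally CB group. A graph of finite positive rank is branched if and only if it has infinitely many ends.

A proper homotopy equivalence $\gamma\colon\G\to\G'$ induces an isomorphism $\gamma_*\colon\PMap(\G)\to\PMap(\G')$ by conjugation. Our main theorem says that in finite rank there are no other coarse equivalences.

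\begin{MAINTHM}\label{thm:finite}
Let $\G$ be a graph of finite rank at least $2$ with infinitely many ends, and let $\G'$ be any graph with $\PMap(\G')$ locally CB. Suppose $f\colon\PMap(\G)\to\PMap(\G')$ is a coarse equivalence.
\begin{enumerate}
\item The graphs $\G$ and $\G'$ are properly homotopy equivalent.
\item If $\rk(\G)\ge 3$, then $f$ is at bounded distance from $\gamma_*$ for a proper homotopy equivalence $\gamma\colon\G\to\G'$, which is unique up to proper homotopy.
\end{enumerate}
\end{MAINTHM}

The second statement is false in rank two (Remark~\ref{rmk:ranktwo}). The groups in Theorem~\ref{thm:finite} are countable, yet their coarse geometry recovers the whole uncountable group $\Map(\G)$.

\begin{MAINCOR}\label{cor:group}
If $\G$ has finite rank at least $3$ and infinitely many ends, then $\Map(\G)$ is isomorphic to the group of coarse self-equivalences of $\PMap(\G)$ modulo bounded distance.
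\end{MAINCOR}

In infinite rank, the collapse found in \cite{DHL} stops as soon as there is a second end accumulated by loops.

\begin{MAINTHM}\label{thm:infinite}
Let $\G$ be a branched graph with $|E_\ell(\G)|\ge 2$, and let $\G'$ be any graph with $\PMap(\G')$ locally CB. If $\PMap(\G)$ and $\PMap(\G')$ are coarsely equivalent, then
\[
|E_\ell(\G)|=|E_\ell(\G')| \qquad\text{and}\qquad D(\G)\cong D(\G').
\]
Thus $\G$ and $\G'$ become properly homotopy equivalent once the isolated ends not accumulated by loops are deleted.
\end{MAINTHM}

The Cantor set has continuum many closed subsets up to homeomorphism \cite{Rei}, and each of them is the derived set of another. This gives the following.

\begin{MAINCOR}\label{cor:continuum}
Locally CB pure mapping class groups realize continuum many coarse equivalence types in each finite rank at least $2$, and also for each finite value of $|E_\ell|\ge 2$.
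\end{MAINCOR}

Table~\ref{table} summarizes the picture. Its first row holds because those groups have a free abelian subgroup of index two and countably infinite rank \cite[Corollary 3.9]{AB}.

\begin{table}[ht!]
\centering
\begin{tabular}{lll}
\hline
Branched graph $\G$ & Coarse geometry of $\PMap(\G)$ & Source\\
\hline
rank $1$ & a single type & \cite{AB}\\
rank $2$ & determines $\G$ & Theorem~\ref{thm:finite}\\
finite rank $\ge 3$ & determines $\G$ and $\Map(\G)$ & Theorem~\ref{thm:finite}\\
$|E_\ell|=1$ & a single type & \cite{DHL}\\
$|E_\ell|\ge 2$ & determines $|E_\ell|$ and $D(\G)$ & Theorem~\ref{thm:infinite}\\
\hline
\end{tabular}
\caption{Pure mapping class groups that are locally CB but not CB-generated.}
\label{table}
\end{table}

Two problems remain open. We do not know whether the isolated ends in Theorem~\ref{thm:infinite} can also be recovered. Also, our method does not apply to CB-generated groups. In particular, \cite{DHK2} asks whether the quasi-isometry type determines $n$ for the graph with $n\geq2$ ends, all accumulated by loops. Theorem~\ref{thm:infinite} answers this only after a tree with infinitely many ends is attached.

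The proofs rest on two observations.

\textbf{The failure of CB-generation makes a coarse equivalence exact.} For branched $\G$, the group $\PMap(\G)$ falls apart into cosets at every scale, and a coarse equivalence must respect these decompositions. The cosets are labeled by elements of $\pi_1(\G)$, with no error term. Recording which subsets stay near which cosets turns the coarse equivalence into a homeomorphism $D(\G)\to D(\G')$, and in finite rank into an isomorphism of fundamental groups.

\textbf{With two ends accumulated by loops, a single word map can be arbitrarily far from the identity.} We think of the ends as parties who hold the generators of $\pi_1(\G)$. A bounded product of mapping classes then behaves like a short conversation between them, and lower bounds from communication complexity become lower bounds on distance.

Several ingredients have precedents. Coarse containment of cosets is a basic tool in \cite{MSW}, and interleaving chains of subgroups are used in the coarse classification of abelian groups \cite{BHZ}. Rectangles and fooling sets are standard in communication complexity \cite{KN}, where interleaved products in groups were studied by Gowers and Viola \cite{GV}. Our treatment of the last finitely many ends parallels Mosher's work on fiber respecting quasi-isometries \cite{Mos}, and it uses line patterns in free groups, as studied by Cashen and Macura \cite{CM}.

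\section*{Outline}
Section~\ref{sec:prelim} describes $\PMap(\G)$ as a group of locally constant functions and characterizes the subsets that stay near a coset. Section~\ref{sec:words} contains the lower bounds. In Section~\ref{sec:D} we recover $D(\G)$, in finite and infinite rank at once. Theorem~\ref{thm:infinite} is proved in Section~\ref{sec:infinite} and Theorem~\ref{thm:finite} in Section~\ref{sec:finite}. The appendix proves a lemma about boundaries of free groups that is needed for isolated ends.

\section{Preliminaries}\label{sec:prelim}

\subsection{Coarse Structures on Groups}

We refer to \cite[Chapter 2]{Ros} for this material. A subset $B$ of a Polish group $G$ is \textbf{CB} if it satisfies \textbf{Rosendal's criterion}: for each identity neighborhood $\cV$ there are a finite set $\cF$ and an integer $m$ with $B\subset(\cF\cV)^m$. Finite unions, products, inverses, and images under continuous homomorphisms of CB sets are CB. In a countable discrete group the CB sets are the finite sets.

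A map $f\colon G\to G'$ is \textbf{controlled} if for each CB set $B\subset G$ there is a CB set $B'\subset G'$ such that $y\inv z\in B$ implies $f(y)\inv f(z)\in B'$. Two maps $f_1,f_2$ are \textbf{close}, or at bounded distance, if $\{f_1(y)\inv f_2(y):y\in G\}$ is CB. A controlled map $f$ is a \textbf{coarse equivalence} if there is a controlled map $\bar f\colon G'\to G$ with $\bar ff$ and $f\bar f$ close to the identity.

For $Y,Z\subset G$ we write $Y\prec Z$ if $Y\subset ZB$ for some CB set $B$. This relation is transitive, and controlled maps preserve it.

We use one result about finitely generated groups.

\begin{THM}[Kapovich--Kleiner--Leeb {\cite[Theorem B]{KKL}}]\label{thm:KKL}
Let $F$ be a nonabelian free group of finite rank. If there is a $(K,K)$-quasi-isometry $F^k\to F^l$, then $k=l$. After a permutation of the factors, the map is within distance $K_1$ of a product of $(K_1,K_1)$-quasi-isometries of $F$, where $K_1$ depends only on $K$, $k$ and $F$.
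\end{THM}

\subsection{A Model for $\PMap(\G)$}

Graphs are classified up to proper homotopy equivalence by their rank and the pair $(E,E_\ell)$, and every homeomorphism of these pairs is realized \cite{ADMQ}. Let $\G$ be branched of rank at least $2$, and put $n=|E_\ell(\G)|$. We may then assume that
\[
\G=\G_0\vee T,
\]
where $T$ is a tree with infinite end space $C$, and $\G_0$ is as follows.
\begin{itemize}
\item If $n=0$, then $\G_0$ is a finite rose.
\item If $n\geq1$, then $\G_0=\Lambda_1\vee\dots\vee\Lambda_n$, where each $\Lambda_i$ is a Loch Ness Monster or Millipede Monster graph. That is, $\Lambda_i$ is a ray with a loop attached at each integer point, possibly together with a ray attached at each integer point.
\end{itemize}
The set $D=D(\G)$ is the derived set of $C$. Note that a clopen subset of $C$ that misses $D$ is finite.

The loops of $\G_0$ give a basis $\cS$ of $F=\pi_1(\G)$, whose elements we call \textbf{letters}. In infinite rank we have $F=A_1*\dots*A_n$ with $A_i=\pi_1(\Lambda_i)$.

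Let $H=\PMap(\G_0\vee[0,\infty))$. This group is CB-generated \cite[Theorem A]{DHK2}, and it acts on $F$, which we base at the end of the extra ray. The maps that wrap this ray around a word (the \emph{word maps} of \cite[Section 3]{DHK1}) form a normal subgroup of $H$ that maps isomorphically onto $\Inn(F)$. We identify this subgroup with $F$, so that
\[
hwh\inv=h(w)\qquad\text{for } h\in H,\ w\in F.
\]
Every automorphism of $F$ that moves only finitely many letters is realized in $H$. In finite rank, $H=\Aut(F)$. We call the elements in the $H$-orbit of a letter \textbf{primitive}.

\begin{PROP}[cf.\ {\cite[Corollary 3.9]{AB}}]\label{prop:model}
The group $G=\PMap(\G)$ is isomorphic to the group of locally constant functions $y\colon C\to H$ for which the coset $y(r)F$ does not depend on $r$. The constant functions form an open subgroup, which is a copy of $H$.
\end{PROP}

\begin{proof}
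Forgetting all ends of $T$ except $r$ gives a homomorphism $G\to H$, written $y\mapsto y(r)$. These homomorphisms have a common section: represent $h\in H$ by a map that is the identity far out on the extra ray, attach $T$ there, and extend by the identity. The image of the section is open, since it contains the classes that fix a compact set separating $T$ from $\G_0$ and preserve its complementary components. By \cite[Section 3]{AB}, the kernel of $y\mapsto y(r)$ consists of the finite products of word maps on $T$, and it is the group of locally constant functions $C\to F$ that are trivial at $r$. The word map by $w$ on a branch of $T$ has $y(s)=w$ for the ends $s$ of that branch and $y(s)=1$ for the others. The description follows.
\end{proof}

In finite rank, $G$ is countable and discrete. Throughout the paper, primes denote the same objects for a second graph $\G'$.

\subsection{Cosets and Transitions}

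A \textbf{partition} is a finite partition $P$ of $C$ into clopen pieces. We write $r\sim_Ps$ if $r$ and $s$ lie in the same piece. Let $G_P$ be the subgroup of functions that are constant on each piece. The $G_P$ are proper open subgroups, and $G$ is their directed union. A nonempty subset of $G$ is \textbf{tame} if it lies in some $G_P$.

For $w\in F$ and $U\subset C$ clopen, let $[w]_U\in G$ be the function equal to $w$ on $U$ and to $1$ elsewhere. Then $h[w]_Uh\inv=[h(w)]_U$ for $h\in H$.

\begin{LEM}\label{lem:scales}
Every CB subset of $G$ is tame. If $f\colon G\to G'$ is controlled, then for each $P$ there is a $P'$ with
\[
f(yG_P)\subset f(y)G'_{P'}\qquad\text{for all }y\in G.
\]
In particular, $f$ sends tame sets to tame sets.
\end{LEM}

\begin{proof}
The first statement is Rosendal's criterion with $\cV=H$. Since $H$ is transitive on letters, $G_P$ is generated by $H$ and the finitely many elements $[a]_U$, where $U\in P$ and $a$ is a fixed letter. So $G_P$ is generated by a CB set $B$. Take the corresponding CB set $B'\subset G'$, and choose $P'$ with $B'\subset G'_{P'}$.
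\end{proof}

The \textbf{transition} of $y\in G$ between $r,s\in C$ is
\[
\delta_y(r,s)=y(r)y(s)\inv\in F.
\]
Direct computation gives the following identities, in which all transitions are evaluated at $(r,s)$ and elements of $H$ act on the expressions in parentheses:
\begin{equation}\label{eq:delta}
\delta_{y\inv z}=y(s)\inv\big(\delta_y\inv\delta_z\big),\qquad\qquad \delta_{yz}=y(r)\big(\delta_z\big)\cdot\delta_y .
\end{equation}
In particular, $yG_P=zG_P$ if and only if $\delta_y(r,s)=\delta_z(r,s)$ whenever $r\sim_Ps$.

\begin{DEF}
A set $S\subset F$ is \textbf{bounded} if $[S]_U=\{[w]_U:w\in S\}$ is CB in $G$, where $U$ is a nonempty proper clopen subset of $C$.
\end{DEF}

For $r,s\in C$, consider the map that sends $y$ to the function equal to $y(r)$ on $U$ and to $y(s)$ off $U$. It is a continuous endomorphism of $G$. Applying such maps shows that the definition does not depend on $U$. It also shows that the transitions of the elements of a CB set form a bounded set. Bounded sets are closed under finite unions, products and inverses. In finite rank, bounded means finite.

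\begin{LEM}\label{lem:cosets}
Let $Z\subset G$ be tame. Then $Z\subset BG_P$ for some CB set $B$ if and only if the set $\{\delta_z(r,s):z\in Z,\ r\sim_Ps\}$ is bounded.
\end{LEM}

\begin{proof}
If $Z\subset BG_P$, these transitions are transitions of elements of $B$. Conversely, pick a point $s_U$ in each piece $U\in P$, and define $b_z\in G$ by $b_z(r)=\delta_z(r,s_U)$ for $r\in U$. Then $z\in b_zG_P$. All the $b_z$ are constant on the pieces of one fixed partition, and their values lie in a bounded set $S$. So they lie in a finite product of sets $[S]_V$, which is CB.
\end{proof}

\begin{DEF}
For a nonempty set $Y\subset H$, let
\[
\Bd(Y)=\big\{w\in F:\ \{y\inv(w):y\in Y\}\text{ is bounded}\big\}.
\]
This is a subgroup of $F$, and we call subgroups of this form \textbf{saturated}. For tame $Y\subset G$ and $r\in C$, let $\Bd_r(Y)=\Bd(\{y(r):y\in Y\})$.
\end{DEF}

The function $r\mapsto\Bd_r(Y)$ is locally constant, and $\Bd_r(Y_1\cup Y_2)=\Bd_r(Y_1)\cap\Bd_r(Y_2)$.

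\begin{COR}\label{cor:parallel}
Let $x,z\in G$, and let $Y\subset xG_P$ be nonempty. Then $Y\prec zG_P$ if and only if
\[
\delta_x(r,s)\inv\delta_z(r,s)\in\Bd_s(Y)\qquad\text{whenever }r\sim_Ps.
\]
\end{COR}

\begin{proof}
Apply Lemma~\ref{lem:cosets} to $Z=Y\inv z$ and use \eqref{eq:delta}. Only finitely many pairs $(r,s)$ need to be considered, since all the functions involved are constant on the pieces of a single partition.
\end{proof}

\section{Bounded Sets of Words}\label{sec:words}

In infinite rank there are infinite bounded sets.

\begin{LEM}\label{lem:Ai}
If $n\ge1$, then each $A_i$ is bounded. If $n=1$, then every tame set is CB.
\end{LEM}

\begin{proof}
The pure mapping class group of $\Lambda_i$ with finitely many rays attached is CB \cite[Theorem A]{DHK1}. Take two rays. Attach the part of $T$ with ends $U$ along one of them and the rest of $\G$ along the other. Extension by the identity is a continuous homomorphism to $G$ whose image contains $[A_i]_U$. If $n=1$, then $G_P$ is itself such a group, with one ray for each piece of $P$.
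\end{proof}

\subsection{Rectangles}

In this subsection $n\ge2$. Fix $i$ and write $F=L*R$, where $L=A_i$ and $R$ is the free product of the other $A_j$. For a finite group $\Sigma$ we have
\[
\Hom(F,\Sigma)=\Hom(L,\Sigma)\times\Hom(R,\Sigma).
\]
A \textbf{rectangle} is a product of subsets of the two factors. For $w\in F$, let $\kappa(w)$ be the least number of rectangles in a partition of $\Hom(F,\Sigma)$ such that $\rho\mapsto\rho(w)$ is constant on each of them. This number is finite, because $w$ involves finitely many letters, and $\kappa(vw)\le\kappa(v)\kappa(w)$.

\begin{LEM}\label{lem:kappa}
For each finite group $\Sigma$, the function $\kappa$ is bounded on every bounded subset of $F$.
\end{LEM}

\begin{proof}
For $h\in H$, let $\mu(h)$ be the least number of rectangles in a partition such that, on each of them, $\rho|_L$ determines $\rho|_{h(L)}$ and $\rho|_R$ determines $\rho|_{h(R)}$.

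This number is finite. Indeed, $h$ is proper and fixes the ends, so it maps all but a compact part of $\Lambda_j$ into $\Lambda_j$. Hence there is a finite set $W$ of letters with $h(A_j)\subset\la A_j,W\ra$ for all $j$, and we can partition according to the values of $\rho$ on $W$.

On each rectangle of such a partition, $\rho\mapsto\rho\circ h$ is a product of two maps, so it pulls rectangles back to rectangles. Thus $\kappa(h(w))\le\mu(h)\kappa(w)$. Fixing $r,s\in C$, the second identity in \eqref{eq:delta} now gives
\begin{equation}\label{eq:kappa}
\kappa(\delta_{yz})\le\mu(y(r))\,\kappa(\delta_z)\,\kappa(\delta_y).
\end{equation}

Let $\cV<H$ be the stabilizer of both $L$ and $R$. It is open, as it contains the classes that fix a neighborhood of the wedge point and preserve its complementary components. For $v\in\cV$ we have $\delta_{yv}=\delta_y$ and $\mu(y(r)v)=\mu(y(r))$. So $\kappa(\delta_y)$ and $\mu(y(r))$ are bounded for $y\in\cF\cV$ whenever $\cF\subset G$ is finite. By \eqref{eq:kappa} and induction, $\kappa(\delta_y)$ is bounded on $(\cF\cV)^m$ for every $m$, and hence on every CB set. Finally, $\delta_{[w]_U}(r,s)=w$ when $r\in U$ and $s\notin U$.
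\end{proof}

We bound $\kappa$ from below using fooling sets. Suppose there are $\alpha_1,\dots,\alpha_k\in\Hom(L,\Sigma)$, $\beta_1,\dots,\beta_k\in\Hom(R,\Sigma)$ and $\sigma_0\ne\sigma_1$ in $\Sigma$ with
\begin{equation}\label{eq:fool}
(\alpha_i,\beta_j)(w)=\begin{cases}\sigma_1&\text{if }i=j,\\ \sigma_0&\text{if }i\ne j.\end{cases}
\end{equation}
A rectangle containing $(\alpha_i,\beta_i)$ and $(\alpha_j,\beta_j)$ also contains $(\alpha_i,\beta_j)$. Therefore $\kappa(w)\ge k$.

\begin{LEM}\label{lem:substitute}
Let $u(x)\in F*\la x\ra$ be an element not in $F$, and let $t$ be a letter. There are $g_1,g_2,\ldots\in F$, not involving $t$, such that $\{u(g_k):k\geq1\}$ is unbounded.
\end{LEM}

\begin{proof}
Choose distinct letters $a_1,a_2,\ldots\in L$ and $b_1,b_2,\ldots\in R$ that differ from $t$ and do not occur in $u$. Let $g_k=[a_1,b_1]\cdots[a_k,b_k]$. The letters of $u$ together with $g_1$ freely generate a subgroup, so $u(g_1)\ne u(1)$. By residual finiteness there is a homomorphism $\rho$ to a finite group $\Sigma$ with $\rho(u(g_1))\ne\rho(u(1))$.

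Let $\alpha_i$ agree with $\rho$ on the letters of $u$ that lie in $L$, send $a_i$ to $\rho(a_1)$, and kill the other letters. Define $\beta_j$ in the same way using $b_j$. For $i,j\le k$, the value $(\alpha_i,\beta_j)(g_k)$ is $\rho(g_1)$ if $i=j$ and is trivial otherwise. So \eqref{eq:fool} holds for $w=u(g_k)$, and Lemma~\ref{lem:kappa} applies.
\end{proof}

\begin{PROP}\label{prop:oneend}
Let $K<F$ be a bounded subgroup. Then the image of $K$ in $H_1(A_i;\Z/2)$ is infinite dimensional for at most one $i$.
\end{PROP}

\begin{proof}
If not, we can choose $L$ and $R$ so that $K$ has infinite dimensional image in both $H_1(L;\Z/2)$ and $H_1(R;\Z/2)$. Given $k$, we can then choose homomorphisms $\xi_1,\dots,\xi_k\colon L\to\Z/2$ and $\zeta_1,\dots,\zeta_k\colon R\to\Z/2$, extended by zero on the other factor, whose restrictions to $K$ are $2k$ linearly independent functionals. Let $u_1,\dots,u_k,v_1,\dots,v_k\in K$ be dual to them, and put $w=[u_1,v_1]\cdots[u_k,v_k]\in K$.

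Let $\Sigma$ be the dihedral group of order $8$, generated by involutions $\sigma,\tau$ whose commutator generates the center. Set $\alpha_i=\sigma^{\xi_i}$ and $\beta_j=\tau^{\zeta_j}$. Modulo the center, $(\alpha_i,\beta_j)$ sends $u_i$ to $\sigma$, sends $v_j$ to $\tau$, and kills the other $u_l$ and $v_l$. Hence $(\alpha_i,\beta_j)(w)$ is $[\sigma,\tau]$ if $i=j$ and is trivial otherwise. So $\kappa$ is unbounded on $K$, contradicting Lemma~\ref{lem:kappa}.
\end{proof}

\subsection{Saturated Subgroups}

\begin{PROP}\label{prop:saturated}
Suppose $\G$ is branched with $\rk(\G)\ge2$ and $n\ne1$.
\begin{enumerate}[(a)]
\item For the subset $F\subset H$ we have $\Bd(F)=1$.
\item If $a$ is primitive, then $\la a\ra$ is saturated.
\item In finite rank, the minimal nontrivial saturated subgroups are the maximal cyclic subgroups.
\item In infinite rank, each $A_i$ is saturated.
\end{enumerate}
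\end{PROP}

\begin{proof}
Suppose the rank is finite. Nontrivial conjugacy classes are infinite, which gives (a). If $\la w\ra$ is a maximal cyclic subgroup, then $\Bd(\la w\ra)=\la w\ra$, because $\la w\ra$ is the centralizer of each nontrivial power of $w$. Roots in $F$ are unique, so every saturated subgroup is closed under taking roots. This proves (b) and (c).

Suppose $n\ge2$. For (a), apply Lemma~\ref{lem:substitute} to $u(x)=x\inv wx$. Now let $S\subset\cS$, and let $Y<H$ be the subgroup fixing each letter of $S$. Clearly $\la S\ra\subset\Bd(Y)$. If $w\notin\la S\ra$, then some letter $t\notin S$ occurs in $w$. Apply Lemma~\ref{lem:substitute} to the word $u(x)$ obtained from $w$ by replacing $t$ with $tx$. The element $u(g_k)$ is the image of $w$ under the automorphism $t\mapsto tg_k$, which is realized in $Y$. Hence $\Bd(Y)=\la S\ra$. This proves (d), and it proves (b) because $\Bd(hY)=h(\Bd(Y))$ for $h\in H$.
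\end{proof}

\section{Recovering the Accumulation Points}\label{sec:D}

For the rest of the paper, $\G$ is branched with $\rk(\G)\ge2$ and $n\ne1$, the group $G'=\PMap(\G')$ is locally CB, and $f\colon G\to G'$ is a coarse equivalence with coarse inverse $\bar f$. We first check that the two graphs play symmetric roles.

\begin{LEM}\label{lem:sametype}
The graph $\G'$ is branched with $\rk(\G')\ge2$ and $n'\ne1$. It has finite rank if and only if $\G$ does.
\end{LEM}

\begin{proof}
If $G'$ were generated by a CB set, then $\bar f(G')$ would be tame, by the proof of Lemma~\ref{lem:scales}. This is impossible since $G\prec\bar f(G')$. So $\G'$ is branched.

Suppose one graph has finite rank and the other, say $\G$, has infinite rank. Choose $P$ with $\bar ff(y)\in yG_P$ for all $y$. CB subsets of $G$ have finite image under $f$, so each of them meets only finitely many cosets of $G_P$. But if $U$ is a nonempty proper clopen subset of a piece of $P$, the CB set $[A_1]_U$ meets infinitely many cosets. The same argument applies with the roles reversed.

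If $\G'$ had rank one, then $G'$ would be virtually abelian. The map $f$ would send the finitely generated free group $F$, by a Lipschitz map with uniformly finite fibers, into a finitely generated subgroup of polynomial growth. This is impossible.

If $n'=1$, then all tame subsets of $G'$ are CB by Lemma~\ref{lem:Ai}, and so the same holds in $G$. Then the tame set $F\subset H$ is CB, so conjugacy classes in $F$ are bounded. This contradicts Proposition~\ref{prop:saturated}(a).
\end{proof}

\subsection{An Order on Tame Sets}

For tame sets $Y_1,Y_2$, write $Y_1\le Y_2$ if $\Bd_e(Y_1)\subset\Bd_e(Y_2)$ for all $e\in D$. Let $\cL(G)$ be the associated partially ordered set. We regard its elements as the functions $e\mapsto\Bd_e(Y)$ on $D$. The meet of two elements is their pointwise intersection, and it is represented by the union of the two tame sets.

\begin{PROP}\label{prop:order}
We have $Y_1\le Y_2$ if and only if for every partition $P$ there is a partition $Q$ such that, for all $z\in G$,
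\[
Y_1\prec zG_P\quad\Longrightarrow\quad Y_2\prec zG_Q .
\]
Consequently, $Y\mapsto f(Y)$ induces an order isomorphism $\cL(G)\to\cL(G')$.
\end{PROP}

\begin{proof}
It suffices to consider partitions $P$ with $Y_1,Y_2\subset G_P$, and partitions $Q$ that refine $P$. Suppose $Y_1\le Y_2$. A piece of $P$ on which $\Bd_r(Y_1)\not\subset\Bd_r(Y_2)$ misses $D$, so it is finite. Obtain $Q$ by cutting these pieces into points. The implication follows from Corollary~\ref{cor:parallel} with $x=1$.

Suppose instead that $w\in\Bd_e(Y_1)\setminus\Bd_e(Y_2)$ for some $e\in D$. Given $Q$, the piece of $Q$ containing $e$ has a nonempty clopen subset $U$ with $e\notin U$. For $z=[w]_U$, Corollary~\ref{cor:parallel} gives $Y_1\prec zG_P$ and $Y_2\not\prec zG_Q$.

Now let $Y_1\le Y_2$ and let $P'$ be given. Choose $P$ from $P'$ by Lemma~\ref{lem:scales} for $\bar f$, choose $Q$ from $P$ as above, and choose $Q'$ from $Q$ by Lemma~\ref{lem:scales} for $f$. Refine $Q'$ so that $f\bar f(z')\in z'G'_{Q'}$ for all $z'$. Then
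\[
f(Y_1)\prec z'G'_{P'}\ \Longrightarrow\ Y_1\prec\bar f(z')G_P\ \Longrightarrow\ Y_2\prec\bar f(z')G_Q\ \Longrightarrow\ f(Y_2)\prec z'G'_{Q'}.
\]
So $f(Y_1)\le f(Y_2)$. The same holds for $\bar f$. Finally, $Y\prec\bar ff(Y)\prec Y$, so by the criterion these two sets define the same element of $\cL(G)$, and similarly in $G'$.
\end{proof}

\begin{THM}\label{thm:D}
There is a homeomorphism $\varphi\colon D\to D'$ with the following property. For each $e\in D$ there is an order isomorphism $\lambda_e$ from the saturated subgroups of $F$ to the saturated subgroups of $F'$ such that
\[
\Bd_{\varphi(e)}(f(Y))=\lambda_e(\Bd_e(Y))\qquad\text{for every tame }Y\subset G.
\]
\end{THM}

\begin{proof}
For clopen $U\subset C$ let $Y_U=[F]_{C\setminus U}$. By Proposition~\ref{prop:saturated}(a), $\Bd_r(Y_U)$ is $F$ for $r\in U$ and is trivial for $r\notin U$. In particular, $Y_\emptyset$ is the least element of $\cL(G)$. Call two elements of $\cL(G)$ \emph{complementary} if each is the largest element whose meet with the other is $Y_\emptyset$. For example, $Y_U$ and $Y_{C\setminus U}$ are complementary.

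We claim that there are no other complementary pairs. Let $Y,Y^*$ be complementary, let $e\in D$, and put $K=\Bd_e(Y)$ and $K^*=\Bd_e(Y^*)$. Then $K\cap K^*=1$. Choose a clopen neighborhood $U$ of $e$ on which both functions are constant. For primitive $a$, Proposition~\ref{prop:saturated}(b) gives a subset $Z\subset H$ with $\Bd(Z)=\la a\ra$. The tame set $Z\cup Y_U$ has value $\la a\ra$ on $U$ and is trivial elsewhere. Therefore
\[
\la a\ra\cap K=1\ \Longrightarrow\ a\in K^*,\qquad\qquad \la a\ra\cap K^*=1\ \Longrightarrow\ a\in K.
\]
One of the two hypotheses holds, since nontrivial subgroups of $\la a\ra$ intersect nontrivially. So every primitive element lies in $K$ or in $K^*$. If there were letters $a\in K$ and $b\in K^*$, the primitive element $ab$ would lie in neither. Hence $\{K,K^*\}=\{1,F\}$, which proves the claim.

The elements of $\cL(G)$ that have a complement therefore form a copy of the Boolean algebra of clopen subsets of $D$. By Proposition~\ref{prop:order} and Stone duality, there is a homeomorphism $\varphi\colon D\to D'$ such that $f(Y_U)$ and $Y'_{U'}$ agree in $\cL(G')$ whenever $\varphi(U\cap D)=U'\cap D'$.

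We have $\Bd_e(Y_1)\subset\Bd_e(Y_2)$ if and only if $Y_1\cup Y_U\le Y_2$ for some clopen neighborhood $U$ of $e$. The map $f$ carries this condition to the same condition at $\varphi(e)$. So the stated formula defines an order isomorphism $\lambda_e$.
\end{proof}

\subsection{The Action on Transitions}\label{ssec:theta}

Using Lemma~\ref{lem:scales}, fix a partition $Q'$ of $C'$ such that
\[
f(yH)\subset f(y)G'_{Q'}\quad\text{and}\quad f\bar f(y')\in y'G'_{Q'}\qquad\text{for all }y\in G,\ y'\in G'.
\]
Let $e\in D$ and $e'=\varphi(e)$, and let $W$ be the piece of $Q'$ containing $e'$. Put $N=\{x\in G:x(e)=1\}$. Then $G=N\rtimes H$, and $N$ is generated by the elements $[w]_U$ with $e\notin U$. For $p\in W$, define
\[
\Theta_p\colon G\to F',\qquad \Theta_p(y)=\delta_{f(y)}(p,e').
\]

\begin{LEM}\label{lem:step}
\begin{enumerate}[(a)]
\item The value $\Theta_p(y)$ depends only on $yH$. If $p\ne e'$, then $\Theta_p(N)=F'$.
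\item Let $K<F$ be saturated. For $x\in N$, $w\in K$ and clopen $U\not\ni e$,
\[
\Theta_p(x)\inv\,\Theta_p(x[w]_U)\in\lambda_e(K).
\]
\end{enumerate}
\end{LEM}

\begin{proof}
Part (a) follows from the choice of $Q'$. For its second statement, note that $\Theta_p(\bar f(y'))=\delta_{y'}(p,e')$, which takes every value in $F'$.

For (b), write $K=\Bd(Z)$ with $Z\subset H$, and put $Y=xZ$ and $z=x[w]_U$. Then $\Bd_e(Y)=K$. For $h\in Z$ we have $zh=xh[h\inv(w)]_U$, so $Y\prec zH$. Hence $f(Y)\prec f(z)G'_{Q'}$, while $f(Y)\subset f(x)G'_{Q'}$. By Corollary~\ref{cor:parallel}, the element in question lies in $\Bd_{e'}(f(Y))=\lambda_e(K)$.
\end{proof}

\section{Graphs of Infinite Rank}\label{sec:infinite}

We count the ends accumulated by loops by counting how many bounded subgroups are needed to generate $F$. Fix $e\in D$ and let $e'=\varphi(e)$.

\begin{LEM}\label{lem:bounded}
If a saturated subgroup $K<F$ is bounded, then so is $\lambda_e(K)$.
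\end{LEM}

\begin{proof}
Write $K=\Bd(Y)$ with $Y\subset H$, and choose $P'$ with $f(Y)\subset G'_{P'}$. Choose $P$ from $P'$ by Lemma~\ref{lem:scales} for $\bar f$. Then choose $P''$ from $P$ by the same lemma for $f$, and refine it so that it refines both $P'$ and $Q'$. Let $U'$ be a nonempty clopen subset of the piece of $P''$ containing $e'$, with $e'\notin U'$.

For $u\in\lambda_e(K)=\Bd_{e'}(f(Y))$, put $z_u=\bar f([u]_{U'})$. Corollary~\ref{cor:parallel} gives $f(Y)\prec[u]_{U'}G'_{P'}$, and therefore $Y\prec z_uG_P$. By the same corollary, $\delta_{z_u}(r,s)\in K$ whenever $r\sim_Ps$.

The $z_u$ form a tame set and $K$ is bounded, so Lemma~\ref{lem:cosets} gives a CB set $B$ with $z_u\in BG_P$ for all $u$. Applying $f$, we get $[u]_{U'}\in f(B)G'_{P''}$ for all $u$. The set $f(B)$ is CB, and $u$ is a transition of $[u]_{U'}$ within a piece of $P''$. By Lemma~\ref{lem:cosets} again, $\lambda_e(K)$ is bounded.
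\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:infinite}]
By Lemma~\ref{lem:sametype}, $\G'$ is branched with $n'\ge2$, and Theorem~\ref{thm:D} gives $D\cong D'$.

The subgroups $A_1,\dots,A_n$ are bounded and saturated, by Lemma~\ref{lem:Ai} and Proposition~\ref{prop:saturated}(d). So the subgroups $K_i=\lambda_e(A_i)$ are bounded. The group $N$ is generated by the elements $[w]_U$ with $w\in A_1\cup\dots\cup A_n$ and $e\notin U$. For $p\in W\setminus\{e'\}$, Lemma~\ref{lem:step} gives
\[
F'=\Theta_p(N)\subset\Theta_p(1)\,\la K_1,\dots,K_n\ra.
\]
Hence $K_1,\dots,K_n$ generate $F'$. For each $j\le n'$, some $K_i$ must then have infinite dimensional image in $H_1(A'_j;\Z/2)$. By Proposition~\ref{prop:oneend}, each $K_i$ does this for at most one $j$. Thus $n'\le n$, and by symmetry $n=n'$.

Deleting the isolated ends not accumulated by loops leaves a graph of infinite rank with end space $E_\ell\sqcup D$. The last statement of the theorem now follows from the classification of graphs.
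\end{proof}

\section{Graphs of Finite Rank}\label{sec:finite}

In this section both graphs have finite rank. Thus $C=E(\G)$, $H=\Aut(F)$, and CB sets are finite.

\subsection{An Isomorphism of Fundamental Groups}

By Proposition~\ref{prop:saturated}(c), each $\lambda_e$ restricts to a bijection between the maximal cyclic subgroups of $F$ and those of $F'$. The next lemma is a nonabelian relative of the fundamental theorem of affine geometry.

\begin{LEM}\label{lem:affine}
Let $\lambda$ be an injection from the maximal cyclic subgroups of $F$ to those of $F'$. Suppose $\Theta\colon F\to F'$ is a nonconstant map with
\[
\Theta(g)\inv\Theta(ga)\in\lambda\la a\ra\qquad\text{for all }g\in F\text{ and all primitive }a.
\]
Then $\Theta(g)=\Theta(1)\theta(g)$ for a homomorphism $\theta$ that depends only on $\lambda$. The images under $\theta$ of two distinct letters freely generate a subgroup of rank two.
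\end{LEM}

\begin{proof}
Let $a,b\in\cS^{\pm1}$ with $b\ne a^{\pm1}$. For $g\in F$, put $u=\Theta(g)\inv\Theta(ga)$ and $v=\Theta(ga)\inv\Theta(gab)$. Then
\begin{equation}\label{eq:triangle}
u\in\lambda\la a\ra,\qquad v\in\lambda\la b\ra,\qquad uv\in\lambda\la ab\ra .
\end{equation}
These three subgroups have trivial pairwise intersections, so $u$ and $v$ are either both trivial or both nontrivial.

Moreover, \eqref{eq:triangle} has at most one nontrivial solution. Indeed, $\lambda\la a\ra$ and $\lambda\la b\ra$ generate their free product, and the centralizer of $uv$ in this free product is $\la uv\ra$. For a second solution $(u_1,v_1)$, the element $u_1v_1$ commutes with $uv$, so it is a power of $uv$. Comparing normal forms gives $(u_1,v_1)=(u,v)$.

Call an edge of the Cayley tree of $F$ \emph{collapsed} if $\Theta$ agrees at its endpoints. We have shown that two adjacent edges labeled by different letters are either both collapsed or both not collapsed. Any two edges are joined by a chain of such adjacencies, and $\Theta$ is nonconstant, so no edge is collapsed. Thus for each letter $a$, the element $\Theta(g)\inv\Theta(ga)$ is the first coordinate of the unique nontrivial solution of \eqref{eq:triangle}, and it depends only on $\lambda$ and $a$. Call it $\theta(a)$ and extend $\theta$ to a homomorphism. Distinct letters go to nontrivial elements of distinct maximal cyclic subgroups, which gives the last statement.
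\end{proof}

We return to the notation of Section~\ref{ssec:theta}.

\begin{PROP}\label{prop:exact}
There are an isomorphism $\theta\colon F\to F'$ and a continuous map $\psi\colon W\to C$ with
\[
\Theta_p(x)=\Theta_p(1)\,\theta\big(x(\psi(p))\big)\qquad\text{for all }x\in N,\ p\in W.
\]
\end{PROP}

\begin{proof}
Let $p\in W$ and $x\in N$, and let $U$ be a clopen set missing $e$. By Lemma~\ref{lem:step}(b), the map $w\mapsto\Theta_p(x[w]_U)$ is either constant or satisfies the hypotheses of Lemma~\ref{lem:affine} for $\lambda_e$. Some of these maps are nonconstant, by Lemma~\ref{lem:step}(a). So there is a single homomorphism $\theta$ such that, for each fixed $p$,
\[
\Theta_p(x[w]_U)=\Theta_p(x)\,\theta(w)^{\epsilon(x,U)}\qquad\text{for all }w\in F,
\]
where $\epsilon(x,U)\in\{0,1\}$. Clearly $\epsilon(x[w]_U,U)=\epsilon(x,U)$.

Let $U,V$ be disjoint clopen sets missing $e$, and let $a\ne b$ be letters. Since $[a]_U$ and $[b]_V$ commute,
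\[
\theta(a)^{\epsilon(x,U)}\,\theta(b)^{\epsilon(x[a]_U,V)}=\theta(b)^{\epsilon(x,V)}\,\theta(a)^{\epsilon(x[b]_V,U)}.
\]
Comparing the exponents of $\theta(b)$ gives $\epsilon(x[a]_U,V)=\epsilon(x,V)$. The identity $[a]_{U\sqcup V}=[a]_U[a]_V$ then gives
\[
\epsilon(x,U\sqcup V)=\epsilon(x,U)+\epsilon(x,V).
\]
If $U$ and $V$ are not disjoint, we cut them along their intersection, and the same identities again give $\epsilon(x[a]_U,V)=\epsilon(x,V)$. The elements $[a]_U$ generate $N$, so $\epsilon(x,V)=\epsilon(V)$ does not depend on $x$.

Extend $\epsilon$ to clopen sets containing $e$ by $\epsilon(U)=1-\epsilon(C\setminus U)$. The result is a finitely additive $\{0,1\}$-valued probability measure on the clopen subsets of $C$, so it is the point mass at some $\psi(p)\in C$. Writing $x$ as a product of elements $[w]_U$ with disjoint supports gives the formula.

For $e\notin U$, the set $\psi\inv(U)=\{p:\Theta_p([a]_U)\ne\Theta_p(1)\}$ is clopen, so $\psi$ is continuous. Lemma~\ref{lem:step}(a) shows that $\theta$ is onto, so $\rk F\ge\rk F'$. By symmetry the ranks are equal, and $\theta$ is an isomorphism because free groups of finite rank are Hopfian.
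\end{proof}

From now on we identify the roses $\G_0$ and $\G_0'$, so that $F'=F$.

\subsection{A Homeomorphism near the Accumulation Points}

Suppose that $f_1(y)$ and $f_2(y)$ are locally constant $\Aut(F)$-valued functions on a compact set, depending on $y\in G$. We write $f_1(y)\approx f_2(y)$ if only finitely many functions occur as $f_2(y)\inv f_1(y)$.

\begin{PROP}\label{prop:near}
There are finite sets of isolated points $I\subset C$ and $I'\subset C'$, a homeomorphism $\psi\colon C'\setminus I'\to C\setminus I$, and a locally constant map $\alpha\colon C'\setminus I'\to\Aut(F)$ such that
\[
f(y)\approx\alpha\cdot(y\circ\psi)\qquad\text{on }C'\setminus I'.
\]
\end{PROP}

\begin{proof}
We first work on one piece $W$, with $\theta$ and $\psi$ from Proposition~\ref{prop:exact}. Fix $p_0\in W\setminus\{e'\}$. Since $\Theta_{p_0}$ is nonconstant, $\psi(p_0)\ne e$. Choose a clopen set $U$ containing $\psi(p_0)$ and missing $e$.

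Let $y=xh$ with $x\in N$ and $h=y(e)$, and let $a$ be a letter. Then $y[a]_U=x[h(a)]_Uh$, so
\[
\Theta_{p_0}(y)\inv\,\Theta_{p_0}(y[a]_U)=\theta h(a).
\]
By \eqref{eq:delta}, the transition of $f(y)\inv f(y[a]_U)$ at $(p_0,e')$ is the image of $a$ under the automorphism $f(y)(e')\inv\,\theta\,h$. Since $f$ is controlled, this transition takes finitely many values as $y$ varies. This holds for every letter, so
\[
f(y)(e')=\theta\,y(e)\,\beta(y),
\]
where $\beta(y)$ ranges over a finite subset of $\Aut(F)$. For $p\in W$, Proposition~\ref{prop:exact} now gives the following equality in $\Aut(F)$:
\[
f(y)(p)=\Theta_p(y)\,f(y)(e')=\Theta_p(1)\,\theta\,x(\psi(p))\,y(e)\,\beta(y)=\alpha(p)\,y(\psi(p))\,\beta(y),
\]
where $\alpha(p)=\Theta_p(1)\,\theta$.

Do this once for each piece of $Q'$ that meets $D'$. We obtain a clopen set $C_0'\supset D'$, a continuous map $\psi\colon C_0'\to C$, and a locally constant map $\alpha$, such that $f(y)\approx\alpha\cdot(y\circ\psi)$ on $C_0'$.

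We claim that $\psi(\varphi(r))=r$ for all $r\in D$. If not, choose a clopen set $U$ containing $\psi(\varphi(r))$ and missing $r$, and let $Y=[F]_U$. Then $\Bd_r(Y)=F$, so $\Bd_{\varphi(r)}(f(Y))=F$. This means that $f(y)(\varphi(r))$ takes finitely many values for $y\in Y$, contradicting the formula.

The same argument for $\bar f$ gives a clopen set $C_0\supset D$ and a continuous map $\bar\psi\colon C_0\to C'$ that extends $\varphi$. Let $r\in C_1=C_0\cap\bar\psi\inv(C_0')$. Composing the two formulas and using $\bar ff(y)\approx y$, we find a fixed $\alpha_0\in\Aut(F)$ with $y(r)\approx\alpha_0\,y(\psi\bar\psi(r))$. This forces $\psi\bar\psi(r)=r$, since the values of $y$ at two distinct points can be varied independently in $F$. Likewise $\bar\psi\psi$ is the identity on $C_1'=C_0'\cap\psi\inv(C_0)$. Hence $\psi$ restricts to a homeomorphism $C_1'\to C_1$. These are clopen neighborhoods of $D'$ and $D$, so their complements are finite sets of isolated points.
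\end{proof}

Note that the proof gives the corresponding formula for $\bar f$ on $C\setminus I$, with the map $\psi\inv$.

\subsection{Isolated Ends}

The remaining ends are handled by the following lemma, which is proved in the appendix.

\begin{LEM}\label{lem:boundary}
Let $F$ be a free group of finite rank at least $3$, and let $\eta$ be a homeomorphism of $\partial F$. Suppose there is a constant $K$ such that, for every $h\in\Aut(F)$, the homeomorphism $h\inv\eta h$ is induced by a $(K,K)$-quasi-isometry of $F$. Then $\eta$ is the translation by an element of $F$.
\end{LEM}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
By Lemma~\ref{lem:sametype} and Proposition~\ref{prop:exact}, $\G'$ is branched and has the same rank as $\G$. Take $I,I',\psi,\alpha$ from Proposition~\ref{prop:near}. Let $F^I<G$ be the subgroup of functions that are trivial off $I$, and define $F^{I'}<G'$ in the same way.

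\emph{Step 1: The end spaces are homeomorphic.} For $u\in F^I$, the restriction of $f(1)\inv f(u)$ to $C'\setminus I'$ ranges over a finite set. So $f(F^I)\prec f(1)F^{I'}$. In the same way, $\bar f(f(1)F^{I'})\prec F^I$. Hence the finitely generated groups $F^I$ and $F^{I'}$ are coarsely equivalent, and therefore quasi-isometric. By Theorem~\ref{thm:KKL}, $|I|=|I'|$. So $\psi$ extends to a homeomorphism $C'\to C$, which proves (1).

From now on the rank is at least $3$.

\emph{Step 2: The outer class of $\alpha$ is constant.} Let $p_1,p_2\in C'\setminus I'$ and $\eta=\alpha(p_1)\inv\alpha(p_2)$. For a constant function $h\in H$, the automorphisms $f(h)(p_1)$ and $f(h)(p_2)$ have the same outer class. By Proposition~\ref{prop:near}, the conjugates $h\inv\eta h$ therefore lie in finitely many outer classes. Inner automorphisms act on $\partial F$ by translations, so Lemma~\ref{lem:boundary} applies and shows that $\eta$ is inner. Thus $\alpha$ extends to an element of $G'$.

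\emph{Step 3: The map $f$ is close to $y\mapsto\alpha_1\cdot(y\circ\psi_1)$ for some $\alpha_1\in G'$ and some homeomorphism $\psi_1\colon C'\to C$.} Compose $f$ with left translation by $\alpha\inv$, and identify $C'$ with $C$ using $\psi$. We may then assume that $G'=G$ and that $f(y)\approx y$ on $C\setminus I$. After moving $f$ and $\bar f$ a bounded distance, both of them preserve the restriction of every element to $C\setminus I$.

Fix $e\in C\setminus I$, and let $\hat G$ be the subgroup of those $x\in G$ with $x(r)=x(e)$ for all $r\in I$. Then $G=F^I\rtimes\hat G$, and
\[
f(ux)=s_x(u)\,x\qquad(u\in F^I,\ x\in\hat G)
\]
for certain maps $s_x\colon F^I\to F^I$. Put $h=x(e)$, acting diagonally on $F^I$. We have $(ux)\inv(vx)=h\inv(u\inv v)$. So the maps $h\inv s_xh$ are coarse equivalences of $F^I$ whose controls do not depend on $x$, and hence they are $(K,K)$-quasi-isometries for a fixed $K$. Also, each $s_x$ is close to $s_1$, because $f(u)\inv f(ux)$ takes finitely many values as $u$ varies.

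By Theorem~\ref{thm:KKL}, after composing $f$ with a permutation of $I$ we may assume that $s_1$ is close to a product of quasi-isometries of $F$. Let $\eta_r$, for $r\in I$, be their boundary maps. By the same theorem, each $h\inv s_xh$ is within a uniform distance of a product of uniform quasi-isometries. Since $s_x$ is close to $s_1$, no factors are permuted, and the boundary maps are $h\inv\eta_rh$.

As $x$ varies, $h$ ranges over all of $\Aut(F)$. By Lemma~\ref{lem:boundary}, each $\eta_r$ is the translation by some $c_r\in F$. Let $c=(c_r)\in F^I$. Uniform quasi-isometries of $F$ with the same boundary map are uniformly close, so $h\inv s_xh$ is within a uniform distance of the translation by $h\inv(c)$. In other words,
\[
(cux)\inv f(ux)=h\inv\big((cu)\inv s_x(u)\big)
\]
ranges over a finite set. So $f$ is close to left translation by $c$, which completes Step 3.

\emph{Step 4: Existence and uniqueness of $\gamma$.} The map $y\mapsto y\circ\psi_1$ is induced by a proper homotopy equivalence that is the identity on the rose and restricts to a proper homotopy equivalence $T\to T'$ inducing $\psi_1\inv$. Left translation by $\alpha_1$ is close to conjugation by $\alpha_1$. So $f$ is close to some $\gamma_*$.

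For uniqueness, suppose that $\gamma\in\Map(\G)$ and that $\gamma_*$ is close to the identity. Every element of $\Map(\G)$ is the product of an element of $G$ and a map of the kind just described. So $\alpha_1\cdot(y\circ\psi_1)\approx y$ for the corresponding $\alpha_1$ and $\psi_1$. As in the proof of Proposition~\ref{prop:near}, this forces $\psi_1$ to be the identity. Then each $\alpha_1(r)$ has a finite conjugacy class in $\Aut(F)$. It therefore commutes with a finite index subgroup of $\Inn(F)$, so it fixes a finite index subgroup of $F$ pointwise. By uniqueness of roots, $\alpha_1(r)=1$. Hence $\gamma$ is trivial.
\end{proof}

Corollary~\ref{cor:group} is the case $\G'=\G$.

\begin{RMK}\label{rmk:ranktwo}
In rank two, let $\iota$ be the automorphism inverting both letters. Its class is central and nontrivial in $\Out(F_2)$. Conjugating $y(r)$ by $\iota$ for $r$ in a nonempty proper clopen set $U$, and leaving the other values alone, defines an automorphism of $G$. This automorphism is close to $y\mapsto\alpha y$, where $\alpha$ is $\iota$ on $U$ and $1$ elsewhere. Since $\alpha\notin G$, the uniqueness argument in Step 4 shows that it is not close to any $\gamma_*$.
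\end{RMK}

\appendix

\section{Homeomorphisms That Are Uniformly Quasi-isometric in Every Basis}

\begin{proof}[Proof of Lemma~\ref{lem:boundary}]
A \textbf{line} is a pair of distinct points of $\partial F$. For a basis $\cB$ of $F$, let $d_\cB(\ell,m)$ be the distance between the geodesics that represent the lines $\ell$ and $m$ in the Cayley tree $T_\cB$. The hypothesis says that $\eta$ is induced by a $(K,K)$-quasi-isometry of $T_\cB$ for every $\cB$. By the Morse lemma, there is a constant $K'$, independent of $\cB$, with
\begin{equation}\label{eq:lines}
d_\cB(\eta\ell,\eta m)\le K'd_\cB(\ell,m)+K'.
\end{equation}
For $t\in\cB$ and $u\in\la\cB\setminus\{t\}\ra$, let $\cB(t,u)$ be the basis obtained by replacing $t$ with $t_1=u\inv t$.

\begin{CLAIM}
If $\ell$ and $m$ are separated in $T_\cB$ by an edge labeled $t$, then $d_{\cB(t,u)}(\ell,m)$ is unbounded as $u$ varies.
\end{CLAIM}

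To see this, let $A=\la\cB\setminus\{t\}\ra$, which has rank at least two. After translating, and possibly exchanging the lines, we may assume that both endpoints of $m$ begin with $t$ and that neither endpoint of $\ell$ does. Rewriting a reduced word in the basis $\cB(t,u)$ substitutes $ut_1$ for $t$, and no occurrence of $t_1^{\pm1}$ cancels. So after rewriting, both endpoints of $m$ begin with $ut_1$. Each endpoint of $\ell$ is of one of three kinds:
\begin{itemize}
\item it lies in $\partial A$, and is unchanged by the rewriting;
\item it begins with $vt\inv$ for some $v\in A$, and afterwards begins with $vt_1\inv$;
\item it begins with $vt$ for some nontrivial $v\in A$, and afterwards begins with the reduced form of $vut_1$.
\end{itemize}
Choose $\omega\in\partial A$ that is not an endpoint of $\ell$ and is not fixed by the elements $v$ of the third kind. Let $u$ run through the prefixes of $\omega$. The common prefix of $u$ with each rewritten endpoint of $\ell$ then has bounded length. So $d_{\cB(t,u)}(\ell,m)\ge|u|-O(1)$, which proves the claim.

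For primitive $a$ and $g\in F$, let $\ell(g,a)=\{ga^{\pm\infty}\}$. We call this an $a$-line and identify it with the coset $g\la a\ra$.

\emph{The map $\eta$ sends $a$-lines to $a$-lines.} Take a basis $\cB$ containing $a$. If $\eta\ell(g,a)$ is not an $a$-line, it contains an edge of $T_\cB$ labeled by some $t\ne a$. Choose $b\in\cB\setminus\{a,t\}$. As $k\to\pm\infty$, both endpoints of $\ell(ga^k,b)$ converge to $ga^{\pm\infty}$. So for large $k$, that edge separates $\eta\ell(ga^k,b)$ from $\eta\ell(ga^{-k},b)$. But $\ell(ga^k,b)$ and $\ell(ga^{-k},b)$ are at distance $2k$ in every basis $\cB(t,u)$. This contradicts \eqref{eq:lines} and the Claim.

\emph{The map $\eta$ induces a map on vertices.} Let $a,b\in\cB$ be distinct. Both are cyclically reduced in every basis $\cB(t,u)$, so $\ell(g,a)$ and $\ell(g,b)$ meet at $g$ in each of the corresponding trees. By \eqref{eq:lines} and the Claim, no edge of $T_\cB$ separates their images, so the images meet in $T_\cB$. By the Helly property of trees, the lines $\eta\ell(g,a)$, for $a\in\cB$, have a common vertex $\eta_\cB(g)$. It is the unique common element of any two of these cosets. In particular, $\eta_\cB$ is unchanged if $\cB$ is replaced by a basis that shares two elements with it.

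\emph{The map on vertices is a translation.} Let $a\ne b$ lie in $\cB$. Replacing $a$ by $ab$ gives a basis that shares at least two elements with $\cB$. Therefore
\[
\eta_\cB(ga)=\eta_\cB(g)\,a^i,\qquad\eta_\cB(gab)=\eta_\cB(ga)\,b^j,\qquad a^ib^j\in\la ab\ra
\]
for some integers $i,j$. Here $i\ne0$, because the distinct lines $\ell(g,b)$ and $\ell(ga,b)$ have distinct images. It follows that $i=j=1$. Thus $\eta_\cB(g)=cg$ for all $g$, where $c=\eta_\cB(1)$.

We conclude that $\eta\ell(g,a)=c\,\ell(g,a)$ for all $g\in F$ and $a\in\cB$. Every neighborhood of a point of $\partial F$ contains both endpoints of such a line, so $\eta$ is the translation by $c$.
\end{proof}

\end{document}
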